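\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}{\bf Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CM}{\widehat{\mathcal{CM}}}
\newcommand{\CF}{\widehat{\mathcal{CF}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Integral curves and the cohomology of Sato Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the kernel of the homomorphism of rational equivariant cohomology induced by the Krichever map on moduli spaces of integral curves. We prove that the Krichever locus of genus $g$ has the integral cohomology of Sato Grassmannian in degrees at most $2g+1$, and that this bound is exact. The stable cohomology of the moduli space of pointed integral curves is freely generated by psi- and lambda-classes. In high degrees the homomorphism need not be surjective.
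\end{abstract}

\maketitle

\section{Introduction}

The Krichever map assigns a point of Sato Grassmannian to a curve of genus $g$ equipped with a smooth point, a local coordinate and a line bundle trivialized near that point. It commutes with rotations of the coordinate, so it induces a homomorphism $k^*$ on the $S^1$-equivariant cohomology of the Grassmannian, which is a polynomial ring. Liou and Schwarz \cite{LS} computed the images of the generators of this ring for smooth curves, when the bundle is pluricanonical or has degree $h>2g-2$. Their formulas do not say which polynomials in the generators go to zero, or which classes are reached. We study these two questions on the full domain of the Krichever map, which consists of all integral curves and all torsion-free rank one sheaves, of any degree.

In \cite{LS3} Liou and Schwarz extended their formulas for the dualizing sheaf to all Schubert classes and to the moduli space $\CM_g$ of integral curves with a smooth point and a coordinate. The image of $k^*$ is then the tautological ring, generated by $\psi,\lambda_1,\dots,\lambda_g$. They placed its ideal of relations between two explicit ideals, $I\subset I_{tau}\subset I_{ev}$. Here $I$ comes from Schubert cycles that miss $\CM_g$, and $I_{ev}$ consists of the polynomials vanishing at monomial curves. These two estimates were studied for $g\le6$ in \cite{LSX}, where the ideal $I_{tau}$ itself was left undetermined.

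We prove that $I_{tau}=I_{ev}$ in every genus. For arbitrary sheaves we prove that a rational class lies in the kernel of $k^*$ exactly when it vanishes at all partitions with at most $g$ distinct hook lengths (Theorem \ref{ker}). With integer coefficients, restriction from the Grassmannian to the Krichever locus of genus $g$ is bijective in degrees $\le 2g+1$. In degree $2g+2$ it is onto and has a kernel of rank two (Theorem \ref{lef}). On $\CM_g$ the first relation appears exactly in degree $2g$. The psi- and lambda-classes generate the integral cohomology of $\CM_g$ in degrees $\le g$, and in all degrees if $g\le 6$ (Theorem \ref{cm}). This is a counterpart for singular curves of the Madsen--Weiss theorem \cite{MW}. One might hope for surjectivity in all degrees and all genera. We show that it fails, even over $\mb Q$ (Theorem \ref{non}).

The proofs begin by contracting the moduli spaces to projective varieties. For $\CM_g$ one obtains the variety of subalgebras of $\mb C[[t]]$ introduced by Ishii \cite{Ish}, who proved that it is connected and stratified it by semigroups. It has been studied further in \cite{Ham}, \cite{BGS} and \cite{Boz}. We also use the effective weight of a semigroup, due to Pflueger \cite{Pf}. The counterexample adapts the method of trivial negative tangents \cite{IE}, \cite{Jel} from Hilbert schemes of points.

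We leave two questions open. We do not know whether the cohomology of $\CM_g$ is tautological in the degrees $g<i<2g$. Also, further relations hold on the open set of smooth curves, and we do not determine them.

\section{Preliminaries}

\subsection{Sato Grassmannian}
Put $\hs=\mb C((z))$, $\hs_+=\mb C[[z]]$ and $t=z^{-1}$. The degree of a Laurent series is the order of its pole. The space $\Gr_d$ consists of the subspaces $W\subset\hs$ for which $W\to\hs/\hs_+$ is Fredholm of index $d$. The degrees of the nonzero elements of $W$ form a set
\[
S_\mu=\{i-d-\mu_i:\ i\ge1\},
\]
where $\mu$ is a partition. This defines the Schubert strata $\Sigma_\mu$. The boxes of $\mu$ correspond to the pairs $s<s'$ with $s\in S_\mu$ and $s'\notin S_\mu$, and $s'-s$ is the hook length of the box. We write $\eta(\mu)$ for the number of distinct hook lengths.

The Pl\"ucker coordinates $\xi_\nu$ are labeled by partitions. Each chart $\xi_\nu\ne0$ is a countable product of copies of $\mb C$ and carries the product topology.\footnote{The papers \cite{LS}, \cite{LS3} use the Segal--Wilson Grassmannian, which has the same cohomology. Their Krichever loci contain the projective varieties defined in Section \ref{curves} and map continuously to our loci. Hence Theorem \ref{ker} holds for them too.} On $\Sigma_\mu$ we have $\xi_\mu\neq0$, and $\xi_\nu=0$ unless $\nu\supset\mu$. An element $\tau\in\mb C^*$ acts by $f(z)\mapsto f(\tau z)$ and multiplies $\xi_\nu$ by $\tau^{|\nu|}$. The fixed points are the spaces $\hs_\mu$ spanned by the $t^s$ with $s\in S_\mu$.

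Let $G_N\subset\Gr_d$ be the finite-dimensional Grassmannian given by $t^N\mb C[t]\subset W\subset t^{-N}\mb C[t]$. It is a union of cells $O_\mu\cong\mb C^{|\mu|}$, where $W\in O_\mu$ if the \emph{lowest} exponents of $t$ in the elements of $W$ form the set $S_\mu$. The union $G^{(n)}$ of all cells of dimension $\le n$ is defined in $\Gr_d$ by the equations $\xi_\nu=0$, $|\nu|>n$. See \cite{PS} and \cite{Mul} for these facts.

\subsection{Integral Curves and the Krichever Map}\label{curves}
We assume throughout that $g\ge1$. Let $C$ be an integral projective curve of arithmetic genus $g$, with a smooth point $p$ and a formal coordinate $z$ at $p$. Let $L$ be a torsion-free rank one sheaf of degree $h$, formally trivialized at $p$, and put $d=h-g+1$. Set
\[
A=H^0(C\setminus p,\mc O),\qquad W=H^0(C\setminus p,L).
\]
This identifies the moduli space $\CM_g$ of triples $(C,p,z)$ with the closed set of unital subalgebras $A\in\Gr_{1-g}$. It identifies the moduli space $\CF_{g,h}$ of all the data with the set of pairs $(A,W)\in\CM_g\times\Gr_d$ such that $AW\subset W$; see \cite{SW}, \cite{Mul}. The Krichever map is $k(A,W)=W$. The map $k_1$ defined by the dualizing sheaf sends $A$ to its orthogonal complement for the residue pairing. Thus $k_1$ differs from the inclusion of $\CM_g$ by an equivariant isomorphism of Grassmannians.

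For $W\in\Gr_d$ let $A_W=\{f\in\hs: fW\subset W\}$. Let $\delta(W)$ be the number of positive integers that are not degrees of elements of $A_W$. An algebra of genus less than $g$ contains one of genus $g$. Therefore the image of $k$, the Krichever locus, is
\[
\mc K_g=\{W\in\Gr_d:\ \delta(W)\le g\}.
\]
Multiplication by $t$ identifies these loci for different $d$.

The locus $\mc K_g$ is closed. Indeed, in a chart there is a regular section $w\in W$ of constant large degree $a$. Multiplication by $w$ identifies $\{f\in A_W:\deg f\le M\}$ with a subspace of $\{w'\in W:\deg w'\le a+M\}$. The latter spaces form a vector bundle, and the subspace is cut out by linear equations depending regularly on $W$. So its dimension is upper semicontinuous. It remains to note that $\delta(W)\le g$ if and only if this dimension is at least $M+1-g$ for all $M\ge 0$.

A positive integer $j$ satisfies $j+S_\mu\subset S_\mu$ exactly when it is not a hook length (cf.\ \cite{KN}). Hence
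\begin{equation}\label{hook}
\delta(\hs_\mu)=\eta(\mu),\qquad \delta(W)\ge\eta(\mu)\quad\text{for } W\in\Sigma_\mu\cup O_\mu .
\end{equation}
The hook lengths in a row or in a column are distinct. So $\mc K_g$ meets $\Sigma_\mu$ or $O_\mu$ only if $\mu$ fits in a $g\times g$ square. For large $N$ the projective varieties
\[
K=\mc K_g\cap G_N,\qquad X=\CM_g\cap G_N
\]
are therefore independent of $N$ and lie in $G^{(g^2)}$. After completion at $t=0$, the points of $X$ become the subalgebras of codimension $g$ in $\mb C[[t]]$. The cells divide $X$ into strata $X_H$, on which the orders of vanishing form a given numerical semigroup $H$ with $g$ gaps. All gaps are less than $2g$.

\subsection{The Equivariant Cohomology}
We put $T=S^1$ and use \v Cech cohomology, with integer coefficients unless stated otherwise.

\begin{lem}\label{core}
Let $Z$ be a closed $\mb C^*$-invariant subset of $U_n=\bigcup_{|\mu|\le n}\Sigma_\mu$. Then restriction to $Z\cap G^{(n)}$ is an isomorphism in ordinary and in equivariant cohomology.
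\end{lem}
\begin{proof}
Put $r^2=\sum_{|\nu|\le n}|\xi_\nu|^2$, so that $r>0$ on $U_n$. Choose a summable family of positive numbers $a_\nu$ and set
\[
f=\sum_{|\nu|>n}a_\nu\frac{|\xi_\nu|}{r+|\xi_\nu|}.
\]
This function is continuous and $T$-invariant, and its zero set is $G^{(n)}$. A real number $\tau\in(0,1)$ multiplies each ratio $|\xi_\nu|/r$ with $|\nu|>n$ by at most $\tau$. So outside $G^{(n)}$ the function $f$ decreases strictly to zero as $\tau\to0$. Following this flow, we obtain an equivariant deformation retraction of $Z$ onto $Z_\ep=Z\cap\{f\le\ep\}$ for each $\ep>0$.

A sequence in $Z$ along which $f\to0$ has a subsequence converging to a point of $Z\cap G^{(n)}$, as one sees by normalizing $r=1$. Hence the $Z_\ep$ form a basis of neighborhoods of $Z\cap G^{(n)}$. The claim follows from the continuity of \v Cech cohomology, applied to $Z$ and to the spaces $S^{2M+1}\times_TZ$.
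\end{proof}

In particular,
\begin{equation}\label{red}
H_T^*(\mc K_g)=H_T^*(K),\qquad H_T^*(\CM_g)=H_T^*(X).
\end{equation}
Taking $Z=U_n$, we also see that $H^i_T(\Gr_d)=H^i_T(G_N)$ for $N$ large compared with $i$.

Let $\psi$ be the equivariant Chern class of the line $\mb Cz$. Let $\mb P$ be the index bundle, that is, the difference of the kernel and the cokernel of $W\to\hs/\hs_+$. Its pullback to $\CF_{g,h}$ is $H^0(C,L)-H^1(C,L)$. In terms of its equivariant Chern classes $p_j$ we have $H_T^*(\Gr_d)=\mb Z[\psi,p_1,p_2,\dots]$. The values of these classes at $\hs_\mu$ are given by
\begin{equation}\label{val}
c(\mb P)|_{\hs_\mu}=\prod_{s\in S_\mu,\ s\le0}(1-s\psi)\prod_{s\notin S_\mu,\ s>0}(1-s\psi)^{-1}.
\end{equation}

The Schubert classes $\Omega_\mu=[\overline\Sigma_\mu]$ form a basis of $H_T^*(\Gr_d)$ over $\mb Z[\psi]$. The generators used in \cite{LS} are $C_r=\Omega_{(1^r)}$. The Porteous computation given there shows, for any $d$, that $(-1)^rC_r$ is the component of degree $2r$ of
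\[
c(\mb P)\prod_{j=1}^{d-r}(1+j\psi)^{-1}\quad(r\le d),\qquad
c(\mb P)\prod_{j=1}^{r-d-1}(1-j\psi)\quad(r>d).
\]
So to describe $k^*$ it remains to find the relations among $\psi$ and the $p_j$.

On $\CM_g$ we have $\mb P=\mc O-\mb E^\vee$, where $\mb E^\vee=\hs/(A+\hs_+)$ is the dual of the Hodge bundle. Thus the image of $k_1^*$ is generated by $\psi$ and the classes $\lambda_j=c_j(\mb E)$. At the monomial curve whose semigroup has gaps $b_1,\dots,b_g$ we have $c(\mb E)=\prod(1+b_i\psi)$.

The next lemma is an instance of a known principle; compare \cite{FW}, \cite{Ry}.

\begin{lem}\label{loc}
Let $Z\subset G_N$ be a closed $\mb C^*$-invariant subvariety. If $\theta\in H_T^*(G_N;\mb Q)$ vanishes at the fixed points of $Z$, then it vanishes on $Z$.
\end{lem}
\begin{proof}
Take an equivariant resolution $\widetilde Z\to Z$ with $\widetilde Z$ smooth and projective. Each component of $\widetilde Z^T$ maps to a single fixed point, so $\theta$ vanishes on $\widetilde Z^T$. Since $\widetilde Z$ is equivariantly formal, $\theta$ vanishes on $\widetilde Z$ \cite{GKM}.

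We now use \cite[Prop.~8.2.7]{Del}: if $Z_1\to Z_2\to Z_3$ are morphisms of proper varieties, with $Z_1,Z_3$ smooth and $Z_1\to Z_2$ onto, then a rational class on $Z_3$ that vanishes on $Z_1$ vanishes on $Z_2$. Apply this to the spaces $(\mb C^{M+1}\setminus0)\times_{\mb C^*}(-)$ associated with $\widetilde Z\to Z\to G_N$, for large $M$.
\end{proof}

\subsection{Unipotent Groups}
Two unipotent algebraic groups act on $G_N$ and preserve its cells. The group $\mb J$ consists of multiplications by series $1+a_1t+\cdots$, and $\mb U$ consists of substitutions $t\mapsto t+a_2t^2+\cdots$. Both are truncated at a high order. Together they generate the unipotent group $\mb J\rtimes\mb U$.

For $W\in G_N$ we have $t^{2N}\mb C[t]\subset A_W\subset\mb C[t]$, and the stabilizer of $W$ in $\mb J$ has Lie algebra $A_W\cap t\mb C[t]$. Therefore
\begin{equation}\label{orb}
\delta(W)=\dim\mb C[t]/A_W=\dim\mb JW .
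\end{equation}
This is the familiar equality between the genus and the dimension of a KP orbit \cite{Mul}. Both groups preserve $\delta$, and $\mb U$ preserves each $X_H$.

\begin{lem}\label{uni}
Let $Y\to B$ be a morphism of varieties, equivariant for a unipotent group. Suppose that all orbits in $B$ have dimension at least $a$, and that all nonempty fibers are affine spaces of dimension at least $b$. Then $H^i_c(Y)=0$ for $i<2(a+b)$.
\end{lem}
\begin{proof}
By Rosenlicht's theorem \cite{Ros}, some nonempty invariant open subset of $B$ has a geometric quotient. By Noetherian induction and the exact sequence for compact supports, we may assume that $B$ has such a quotient $Q$. The orbits are affine spaces. So a nonempty fiber of $Y\to Q$ is a locally trivial bundle of affine spaces over an affine space, and it is homeomorphic to $\mb C^c$ with $c\ge a+b$. The Leray spectral sequence with compact supports gives the result.
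\end{proof}

\section{Kernel and image of Krichever homomorphism}

We begin with the kernel, which can be described in all degrees.

\begin{thm}\label{ker}
Let $h$ be any integer and $d=h-g+1$. The following conditions on a homogeneous class $\Phi\in H^*_T(\Gr_d;\mb Q)=\mb Q[\psi,p_1,p_2,\dots]$ are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ restricts to zero on $\mc K_g$;
\item[(b)] $k^*\Phi=0$ on $\CF_{g,h}$;
\item[(c)] $\Phi$ vanishes under the substitution \eqref{val} for every partition $\mu$ with at most $g$ distinct hook lengths.
\end{itemize}
Likewise, a homogeneous polynomial $\Phi(\psi,\lambda_1,\dots,\lambda_g)$ is zero in $H_T^*(\CM_g;\mb Q)$ if and only if
\[
\Phi\bigl(1,e_1(b),\dots,e_g(b)\bigr)=0
\]
for the sequence of gaps $b$ of every numerical semigroup of genus $g$. Here $e_j$ is the $j$-th elementary symmetric function. In other words, $I_{tau}=I_{ev}$.
\end{thm}
\begin{proof}
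Clearly (a) implies (b). If $\eta(\mu)\le g$, then $A_{\hs_\mu}$ contains a monomial algebra $A$ of genus exactly $g$. The pair $(A,\hs_\mu)$ is a fixed point of $\CF_{g,h}$, so (b) implies (c). By \eqref{hook}, condition (c) says that $\Phi$ vanishes at the fixed points of $K$. Lemma \ref{loc} and \eqref{red} then give (a).

The lambda-classes are restrictions of classes on $\Gr_{1-g}$, and the fixed points of $X$ are the monomial algebras. So the same argument applied to $X$ proves the last assertion.
\end{proof}

The values \eqref{val} distinguish different partitions. Thus the rational image of $k^*$ is the homogeneous coordinate ring of a finite set, and we obtain:

\begin{cor}
The rational images of $k^*$ and $k_1^*$ are free modules over $\mb Q[\psi]$. Their ranks are, respectively, the number of partitions with at most $g$ distinct hook lengths and the number of numerical semigroups of genus $g$.
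\end{cor}

In low degrees we can compute the whole cohomology of the Krichever locus, with integer coefficients.

\begin{thm}\label{lef}
The restriction $H^i_T(\Gr_d)\to H^i_T(\mc K_g)$ is an isomorphism for $i\le 2g+1$. For $i=2g+2$ it is surjective, and its kernel is freely generated by $\Omega_{(g+1)}$ and $\Omega_{(1^{g+1})}=C_{g+1}$.
\end{thm}
\begin{proof}
Take $N$ large and put $D=G_N\setminus K$. By \eqref{orb}, all $\mb J$-orbits in $D$ have dimension at least $g+1$. We first find the points of $D$ whose orbit under $\mb J\rtimes\mb U$ has dimension exactly $g+1$.

Let $W\in O_\mu$ be such a point. Its orbits under the two groups have the same tangent space. So for $j=1,2$ there is $f_j\in t\mb C[t]$ such that the operator $t^{j+1}\partial_t+f_j$ preserves $W$.

For $j=1$ the lowest part of this operator has the form $t^s\mapsto(s+c)t^{s+1}$. Hence $s+1\in S_\mu$ for every $s\in S_\mu$ other than $-c$. So $\mu$ has at most one hook of length $1$. Since $\mu$ is not empty, it is a rectangle.

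The polynomial $f_2$ has no linear term, for otherwise $1+S_\mu\subset S_\mu$. The same reasoning now shows that $\mu$ has at most one hook of length $2$. So the rectangle is a single row or a single column. On such a cell
\[
|\mu|=\eta(\mu)\le\delta\le\dim O_\mu=|\mu|,
\]
and therefore $|\mu|=g+1$.

The two cells $O_{(g+1)}$ and $O_{(1^{g+1})}$ lie in $D$. They are closed in $D$, because all cells of dimension $\le g$ lie in $K$ by \eqref{orb}. In their complement in $D$, all orbits of $\mb J\rtimes\mb U$ have dimension at least $g+2$. By Lemma \ref{uni}, applied to the identity map, this complement has $H_c^i=0$ for $i\le2g+3$. Consequently, in the range $i\le 2g+3$,
\[
H^i(G_N,K)=H^i_c(D)=\begin{cases}\mb Z^2,& i=2g+2,\\ 0,& i\ne 2g+2.\end{cases}
\]
The spectral sequence of the Borel construction gives the same values for $H^i_T(G_N,K)$.

The exact sequence of the pair now yields the isomorphism for $i\le2g$ and the surjectivity for $i=2g+2$. It also shows that the kernel in degree $2g+2$ is the image of $\mb Z^2$. The cycles $\overline\Sigma_{(g+1)}$ and $\overline\Sigma_{(1^{g+1})}$ miss $\mc K_g$, so this kernel contains the direct summand of rank two spanned by their classes. Hence the kernel equals that summand, and $\mb Z^2$ maps injectively. The injectivity gives $H_T^{2g+1}(K)=0$.
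\end{proof}

The same proof works in ordinary cohomology. Together with Theorem \ref{ker} it gives:

\begin{cor}
The restriction $H^i(\Gr_d)\to H^i(\mc K_g)$ is an isomorphism for $i\le2g+1$, but not for $i=2g+2$. For every $h$, the homomorphism $k^*:H_T^i(\Gr_d)\to H^i_T(\CF_{g,h})$ is injective for $i\le 2g+1$, but not for $i=2g+2$.
\end{cor}

We turn to curves without an additional sheaf.

\begin{thm}\label{cm}
The homomorphism $\mb Z[\psi,\lambda_1,\dots,\lambda_g]\to H_T^*(\CM_g)$ has the following properties.
\begin{itemize}
\item[(a)] It is split injective in degrees $i\le2g-1$, and it is not injective in degree $2g$.
\item[(b)] It is an isomorphism in degrees $i\le g$.
\item[(c)] If $g\le6$, it is surjective in all degrees.
\end{itemize}
\end{thm}
\begin{proof}
We work on $X$, where $\mb E^\vee=\mb C[[t]]/A$. Let $H$ be a semigroup with gaps $b_1<\dots<b_g$. Put $H_0=\mb N$ and $H_i=H\cup(b_i,\infty)$. Let $\alpha_i$ be the number of minimal generators of $H$ that are less than $b_i$. The sequence $\alpha=\alpha(H)$ is weakly increasing. It determines $H$, because $b_i$ is the $(\alpha_i+1)$-th smallest generator of $H_{i-1}$. Its sum $|\alpha|$ is the effective weight of \cite{Pf}.

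Consider the maps
\[
\pi_i:X_{H_i}\to X_{H_{i-1}},\qquad A\mapsto A+\mb Ct^{b_i},
\]
where $X_{H_i}$ is a stratum in genus $i$. Let $B\in X_{H_{i-1}}$ have maximal ideal $\m$. The fiber over $B$ consists of the algebras $\mb C+\ker\phi$, where $\phi$ is a linear form on
\begin{equation}\label{fib}
\m\big/\bigl(\m^2+t^{b_i+1}\mb C[[t]]\bigr)
\end{equation}
with $\phi(t^{b_i})=1$. So the fiber is empty or an affine space.

Call $H$ \emph{tame} if, for all $i$ and all $B\in X_{H_{i-1}}$, every order $\le b_i$ of an element of $\m^2$ is a sum of two positive elements of $H$. In this case the spaces \eqref{fib} form a vector bundle of rank $\alpha_i+1$, in which $t^{b_i}$ is nowhere zero. So $\pi_i$ is an affine bundle of rank $\alpha_i$, and $X_H$ is homeomorphic to $\mb C^{|\alpha|}$.

Let $m$ be the least positive element of $H$, and let $n$ be the least element not divisible by $m$. We claim that
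\begin{equation}\label{tame}
b_g<2n\quad\Longrightarrow\quad H\text{ is tame}.
\end{equation}
If $b_i<m$, then $\m^2$ has no elements of order $\le b_i$. Otherwise choose $x\in B$ of order $m$. The ideal $\m$ is spanned by powers of $x$ and by elements of order at least $\min(n,b_i)$. Since $2\min(n,b_i)>b_i$, we get $\m^2\subset x\m+t^{b_i+1}\mb C[[t]]$. This proves \eqref{tame}.

For a weakly increasing sequence $\beta$ of $g$ nonnegative integers, let $M_\beta$ be the corresponding monomial symmetric function of the Chern roots of $\mb E^\vee$. These functions form a basis of $\mb Z[\lambda_1,\dots,\lambda_g]$.

\begin{lem}\label{tri}
Let $H$ be tame, $\alpha=\alpha(H)$ and $|\beta|=|\alpha|$. Then $\int_{\overline X_H}M_\beta$ equals $1$ if $\beta=\alpha$. It vanishes unless $\beta_1+\dots+\beta_i\le\alpha_1+\dots+\alpha_i$ for all $i$.
\end{lem}

To prove this, use the maps $\pi_j$ to embed $X_{H_i}$ in the variety of flags $\mb C[[t]]=A_0\supset\dots\supset A_i$, and let $F_i$ be its closure. Then $\dim F_i=\alpha_1+\dots+\alpha_i$, and $F_g\to\overline X_H$ is birational. The classes $x_i=c_1(A_{i-1}/A_i)$ are Chern roots of $\mb E^\vee$. The general fiber of $F_i\to F_{i-1}$ is the projective space of hyperplanes in \eqref{fib}, and $x_i$ restricts to its hyperplane class. Hence $\int_{F_g}x^\alpha=1$.

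The product $x_1^{\gamma_1}\cdots x_i^{\gamma_i}$ is pulled back from $F_i$. So $\int_{F_g}x^\gamma\neq0$ forces every partial sum of $\gamma$ to be at most the corresponding partial sum of $\alpha$. Among the permutations of $\beta$, the increasing one has the smallest partial sums. This gives the vanishing. It also shows that for $\beta=\alpha$ only $\gamma=\alpha$ contributes, and the lemma is proved.

\begin{lem}\label{exist}
Every weakly increasing sequence $\alpha$ of $g$ nonnegative integers with $|\alpha|\le g-1$ equals $\alpha(H)$ for a tame semigroup $H$.
\end{lem}

Let $m-1\ge1$ be the number of zeros in $\alpha$. Then
\begin{equation}\label{bud}
\sum_{\alpha_i>0}(\alpha_i-1)=|\alpha|-(g-m+1)\le m-2 .
\end{equation}
Start from $\mb N$, and at the $i$-th step remove the $(\alpha_i+1)$-th smallest generator. The entries $0$ and $1$ remove an increasing sequence of numbers and leave a semigroup $m\mb N\cup[n,\infty)$, with $n>m$ and $m\nmid n$.

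Suppose that $l$ further steps have been made, each removing a number from the interval $(n,n+m)$. The generators below $n+m$ are now $m$ and the $m-1-l$ remaining non-multiples of $m$ in $[n,n+m)$. For the next entry $\alpha_i\ge2$, the inequality \eqref{bud} gives $l+\alpha_i-1\le m-2$. So there are at least $\alpha_i+1$ such generators, and the one to be removed lies in $(n,n+m)$. It exceeds the previous gap, since only $\alpha_{i-1}\le\alpha_i$ generators lie below that gap. The final semigroup has $\alpha(H)=\alpha$ and $b_g<n+m<2n$. By \eqref{tame} it is tame, which proves the lemma.

We can now prove (a). Equivariant integration over $\overline X_H$ is a $\mb Z[\psi]$-linear map $H_T^*(X)\to\mb Z[\psi]$. It kills $M_\beta$ if $|\beta|<|\alpha(H)|$. Fix $j\le g-1$. By the two lemmas, the matrix of integrals of the classes $\psi^{j-|\beta|}M_\beta$, $|\beta|\le j$, over the tame cycles of dimension $\le j$ is square and unitriangular. This gives split injectivity in degree $2j$.

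The element $t$ is never zero in $\mb E^\vee$, because $1$ is always a gap. So $\mb E$ has a quotient line bundle with Chern class $\psi$. This gives the relation $\sum_j(-\psi)^j\lambda_{g-j}=0$ in degree $2g$.

For (b), we first show that
\begin{equation}\label{wild}
H^i_c(X_H)=0\quad\text{for } i\le g,\quad\text{if $H$ is not tame}.
\end{equation}
For such $H$ we have $b_g>2m$. Let $l\ge1$ be the number of elements of $H$ in $[m,2m)$. None of them is the order of an element of $\m^2$. So the nonempty fibers of the $\mb U$-equivariant map $\pi_g$ have dimension at least $l$.

A vector field $(t^{j+1}+\cdots)\partial_t$ can preserve $B\in X_{H_{g-1}}$ only if $m+j\in H_{g-1}$. The semigroup $H_{g-1}$ has $g-m$ gaps greater than $m$. Hence all $\mb U$-orbits in $X_{H_{g-1}}$ have dimension at least $g-m$. Of these gaps, $m-l$ are less than $2m$, so $g-m+l\ge m$. It follows that $2(g-m+l)\ge g+l>g$, and Lemma \ref{uni} gives \eqref{wild}.

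Filter $X$ by the closed sets $X\cap G^{(r)}$, $r\ge0$. By \eqref{wild}, only tame strata contribute to the cohomology in degrees $\le g$. In this range the odd cohomology of $X$ vanishes, and $H^{2j}(X)$ is generated by at most $N_j$ elements, where $N_j$ is the number of tame semigroups with $|\alpha|=j$. By Lemma \ref{tri}, integration over the corresponding cycles maps $H^{2j}(X)$ onto $\mb Z^{N_j}$, and it is already onto on polynomials in the lambda-classes. So integration is bijective, and $H^{2j}(X)$ consists of such polynomials. The Gysin sequence
\[
H_T^{i-2}(X)\xrightarrow{\ \psi\ }H_T^i(X)\longrightarrow H^i(X)\longrightarrow H_T^{i-1}(X)
\]
and induction on $i$ give surjectivity in equivariant cohomology. With (a), this proves (b).

The same argument proves (c), once we know that all semigroups of genus $g\le6$ are tame. If $b_g>2n$, then $n\le5$, because $b_g\le11$. So $(m,n)$ is one of $(2,3)$, $(2,5)$, $(3,4)$, $(3,5)$, $(4,5)$. Since $b_g\le mn-m-n$, only the last pair is possible, and then $H=\langle4,5\rangle$. For this semigroup the proof of \eqref{tame} applies to every gap except $11$. For that gap, $\m^2$ is spanned modulo $t^{12}$ by three products, of orders $8$, $9$ and $10$. So $H$ is tame.
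\end{proof}

Passing to ordinary cohomology, we obtain:

\begin{cor}
In degrees $\le g$ we have $H^*(\CM_g)=\mb Z[\lambda_1,\lambda_2,\dots]$. For $g\le6$ the cohomology of $\CM_g$ is free abelian, with Poincar\'e polynomial $\sum_Hq^{2|\alpha(H)|}$.\footnote{For $g=3$ this gives the Hilbert function $1,2,4,4,\dots$ for the tautological ring, as does direct evaluation at the four semigroups. It differs from the series tabulated for $I_{ev}$ in \cite{LSX}. We do not use that table.}
\end{cor}

By Looijenga's theorem \cite{Lo}, all tautological classes on $\mc M_{g,1}$ vanish in degrees $\ge2g$. Part (a) therefore shows that relations valid on all integral curves give nothing further for smooth curves. It also shows that Mumford's relation $\lambda_1^2=2\lambda_2$ fails on $\CM_g$ for $g\ge3$.

Finally, the surjectivity statements above cannot be extended to all degrees and all genera.

\begin{thm}\label{non}
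There are infinitely many $g$ for which neither $k_1^*$ nor the restriction $H_T^*(\Gr_d)\to H_T^*(\mc K_g)$ is surjective with rational coefficients.
\end{thm}
\begin{proof}
We will find an irreducible component of $X$ that is not defined over $\mb Q$. By a theorem of Serre \cite{Ser}, there exist a smooth projective complex variety $V$ and an automorphism $\sigma$ of $\mb C$ such that $\pi_1(V)\not\cong\pi_1(V^\sigma)$. We encode $V$ in a curve singularity.

Put $Y=V\times(\mb P^1)^3$ and $L=L_0\boxtimes\mc O(a,a,a)$, where $L_0$ is the $a$-th power of a fixed ample bundle on $V$. For large $a\ge 2$ the bundles $L_0$ and $L$ give projectively normal embeddings. Moreover, the ideal $I_Y\subset\mb C[y_1,\dots,y_e]$ of $Y$ is generated by quadrics, and their syzygies are generated by linear ones \cite{Gre}. Write $R^Y=\mb C[y]/I_Y$.

Let $v=h^0(L_0^3)$. Choose a curve in $V$ on which no nonzero section of $L_0^3$ vanishes identically. At a general point of this curve, with parameter $s$, the sections of $L_0^3$ have orders $0,\dots,v-1$. So the subscheme $\Gamma_0$ of the curve given by $s^v=0$ imposes independent conditions on cubics. It is therefore $4$-regular, and it is cut out by sections of $L_0^4$.

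Put $q=4a$ and $m=q^3v$. Let $u_1,u_2,u_3$ be affine coordinates on the three lines. Define an arc $\gamma$ in $Y$ by
\[
u_1=t,\qquad u_2=t^q,\qquad u_3=t^{q^2},\qquad s=t^{q^3},
\]
and trivialize $L$ along $\gamma$ factor by factor. Let $\Gamma\subset Y$ be the subscheme $t^m=0$ of this arc, with homogeneous coordinate ring $R^\Gamma=\mb C[y]/I_\Gamma$.

Write orders along $\gamma$ in base $q$. A nonzero element of $R^Y_j$ with $j\le3$ has order less than $m$, and the three lowest digits of this order are at most $3a<q-1$. For $j\ge4$ all orders less than $m$ occur. Hence $R^\Gamma_j=R^Y_j$ for $j\le3$, and $R_j^\Gamma=\mb C[t]/t^m$ for $j\ge4$. It follows that
\[
A=\bigoplus_{j=0}^3t^{jm}\gamma^*R^Y_j\ \oplus\ t^{4m}\mb C[[t]]
\]
is a subalgebra of $\mb C[[t]]$, whose associated graded ring with respect to the maximal ideal is $R^\Gamma$. Let $g$ be its codimension. Then $g\ge m-1$ tends to infinity with $a$.

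\begin{lem}\label{tnt}
Every homomorphism of modules $\phi:I_\Gamma\to R^\Gamma$ of degree $-l<0$ is induced by a constant vector field.
\end{lem}

The module $I_Y$ has generators in degree $2$ and relations in degree $3$. So $\phi|_{I_Y}$ lifts to a homomorphism $I_Y\to R^Y$, which gives a section of $N_Y\otimes L^{-l}$. We now argue as in \cite{Sch}. The normal bundle $N_Y$ is the quotient of $L^{\oplus e}$ by an extension of $T_Y$ by $\mc O_Y$. The K\"unneth formula gives
\[
H^1(Y,L^{-l})=H^1(Y,T_Y\otimes L^{-l})=0,
\]
because in each summand at least two of the lines contribute no $H^0$. So our section comes from $H^0(Y,L^{1-l})^{\oplus e}$, that is, from a constant vector field (which is zero if $l>1$). Subtracting this field, we may assume that $\phi(I_Y)=0$.

Now $\phi$ is determined by the induced map from the ideal sheaf of $\Gamma$ in $Y$ to $\mc O_\Gamma=\mb C[t]/t^m$. Choose sections $w_0,w_1$ of $L_0^4$ that restrict to $1,s$ on $\Gamma_0$. The ideal sheaf is generated at the point of $\Gamma$ by the following sections of $L^4$:
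\[
w_0(u_2-u_1^q),\qquad w_0(u_3-u_2^q),\qquad w_1-w_0u_3^q,
\]
together with the sections of $L_0^4$ that vanish on $\Gamma_0$. Each such generator $f$ omits one of the variables $u_i$. So $u_i^cf$ is again a section of $L^4$ for $0\le c<q$.

If $\phi(f)\ne0$, choose $c$ so that the order of $\phi(u_i^cf)=u_i^c\phi(f)$ has $i$-th digit $q-1$. No carry occurs, so this order is still less than $m$. But $\phi(u_i^cf)$ lies in $R^Y_{4-l}$, where such orders do not occur. Hence $\phi=0$, and the lemma is proved.

\begin{lem}\label{flat}
Let $Z$ be an irreducible component of $X$ containing $A$. Then for $j\le3$ the dimension of $\m^j/\m^{j+1}$ is constant near $A$ on $Z$.
\end{lem}

The dimensions of the spaces $\m/\m^{j+1}$ are upper semicontinuous. So it suffices to prove constancy along a formal arc in $Z$ centered at $A$. Such an arc gives a $\mb C[[\ep]]$-algebra
\[
\mc A=\mb C[[y,\ep]]/\mc I\ \subset\ \mb C[[t,\ep]],\qquad \mc A/\ep\mc A=A .
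\]
Choose $f_i\in\ker(\mb C[[y]]\to A)$ whose initial forms $f_i^*$, of degrees $d_i$, generate $I_\Gamma$. Lift them to $F_i\in\mc I$.

Give the $y$'s weight $1$ and give $\ep$ a weight $w\ge0$. We claim that \emph{if no $F_i$ has a term of weight less than $d_i$, then the ideal $\mc I^*$ of forms of lowest weight is a flat deformation of $I_\Gamma$.} Its reduction modulo $\ep$ is clearly $I_\Gamma$. Suppose that $G\in\mc I$ has initial form $\ep G_0$, of weight $b$. Then $G\bmod\ep$ has order greater than $b$. After subtracting a combination of the $F_i$ of weight greater than $b$, we may therefore write $G=\ep G'$. Since $\mc A$ is torsion-free, $G'\in\mc I$, and so $G_0\in\mc I^*$. This proves the claim.

Suppose that some $F_i$ has a term of $y$-degree less than $d_i$. Take the least $w>0$ to which the claim applies. The initial forms of the $F_i$ are then $f_i^*+\ep^ng_i+\cdots$, where $n\ge1$ is the first exponent that occurs for some $i$. Here $nw$ is an integer between $1$ and $\max d_i$. By flatness, $f_i^*\mapsto g_i$ is a homomorphism $I_\Gamma\to R^\Gamma$ of degree $-nw$. By Lemma \ref{tnt},
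\[
g_i=\partial_cf_i^*+\sum_jh_{ij}f_j^*,
\]
where $c$ is a constant vector and $c=0$ unless $nw=1$. Substitute $y-\ep^nc$ for $y$, and subtract $\ep^n\sum_j h_{ij}F_j$ from $F_i$. This removes the terms $\ep^ng_i$ and creates no terms of smaller weight.

After finitely many such steps $w$ decreases. The possible values of $w$ accumulate only at $0$, and $n\ge1/w$. So the process stops or converges $\ep$-adically. In the end the claim applies with $w=0$.

Thus the ideal $\mathfrak n=(y)\mc A$ satisfies $\mc A/\mathfrak n=\mb C[[\ep]]$, and each $\mathfrak n^j/\mathfrak n^{j+1}$ is free of rank $\dim R^\Gamma_j$. The one-dimensional local ring $\mc A_{\mathfrak n}$ has embedding dimension $e>1$, so it is singular. Away from $t=0$ the ring $\mc A$ agrees with $\mb C[[t,\ep]]$. Hence $\mathfrak n=\mc A\cap t\mb C[[t,\ep]]$, and the lemma follows.

For $B\in X$, let $Y(B)$ be the projective scheme cut out by the quadrics in the kernel of $\operatorname{Sym}^2(\m/\m^2)\to\m^2/\m^3$. Then $Y(A)=Y$. By Lemma \ref{flat}, these quadrics form a vector bundle near $A$ on $Z$, and so do the cubic relations. At $A$ the cubic relations are generated by the quadrics. Hence the linear syzygies of the quadrics also form a vector bundle near $A$. So all syzygies of $I_Y$ extend, and the family $Y(B)$ is flat at $A$. It is therefore smooth over a dense open subset of $Z$ containing $A$.

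A general $B\in Z$ thus has $\pi_1(Y(B))\cong\pi_1(V)$. The variety $X$ is defined over $\mb Q$. Conjugating the family by $\sigma$, we see that a general $B$ in the component $Z^\sigma$ has $\pi_1(Y(B))\cong\pi_1(V^\sigma)$. Hence $Z^\sigma\ne Z$.

The fundamental classes of distinct irreducible components are linearly independent in homology. On the other hand, the Chern numbers of $\mb E$ on $Z$ and on $Z^\sigma$ agree, since they are degrees of conjugate zero-cycles. So $H^{2\dim Z}(X;\mb Q)$ is not spanned by polynomials in the lambda-classes. If $k_1^*$ were onto, then $H_T^*(X;\mb Q)$ would vanish in odd degrees. The Gysin sequence would then show that it maps onto $H^{2\dim Z}(X;\mb Q)$, a contradiction.

For $\mc K_g$ we may take $d=1-g$. Since $\mu_1\le g$ on $K$, every $W\in K$ is then a subspace of codimension $g$ in $\mb C[[t]]$. Consider the open set where $W$ contains a unit $u$. There $u^{-1}W$ contains $A_W$, which has codimension at most $g$, so $u^{-1}W=A_W$. This open set therefore maps onto $X$, and the fibers are the $\mb J$-orbits. It follows that the closures of $\mb JZ$ and $\mb JZ^\sigma$ are distinct conjugate components of $K$. The preceding argument, with $\mb P$ in place of $\mb E$, completes the proof.
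\end{proof}

\end{document}
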